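# The compressible Navier–Stokes/Cahn–Hilliard system with vacuum: existence and uniqueness without compatibility conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence and uniqueness for the three-dimensional compressible Navier–Stokes/Cahn–Hilliard system with vacuum, with no compatibility condition on the data. The initial phase field needs only finite energy, and the initial velocity may have the critical regularity $B^{1/2}_{2,1}$. The initial density may vanish on open sets and jump across a surface. The Landau, Flory–Huggins and double-obstacle potentials are all covered. The previous theorem required $u_0\in H^2$, $\phi_0,\mu_0\in H^3$, three compatibility conditions and the Landau potential.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded smooth connected domain. We study the model of Abels and Feireisl [AF]:

$$
\begin{aligned}
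&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)-Lu+\nabla p(\rho)=-\operatorname{div}\mathbb K(\nabla\phi),\\
&(\rho\phi)_t+\operatorname{div}(\rho\phi u)=\Delta\mu,\\
&\rho\mu=-\Delta\phi+\rho\Psi'(\phi).
\end{aligned}\tag{1.1}
$$

Here $\mathbb K(z)=z\otimes z-\frac12|z|^2\mathbb I$ and $L=\lambda\Delta+(\lambda+\eta)\nabla\operatorname{div}$, with $\lambda>0$ and $2\lambda+3\eta\ge0$. We impose $u=0$ and $\partial_n\phi=\partial_n\mu=0$ on $\partial\Omega$, and $(\rho,\rho u,\rho\phi)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\phi_0)$.

### 1.1. Known results

The best existence and uniqueness theorem with vacuum known to us is due to Li, Yin and Zheng [LYZ]. For $p=\rho^\gamma$ and the Landau potential $\Psi=\frac14(s^2-1)^2$, they obtain a unique local strong solution when

$$0\le\rho_0\in W^{1,q}\ \ (3<q<6),\qquad u_0\in H^2\cap H_0^1,\qquad \phi_0,\mu_0\in H^3,$$

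and the following compatibility conditions hold:

- **(C1)** $Lu_0-\nabla\rho_0^\gamma-\Delta\phi_0\nabla\phi_0=\sqrt{\rho_0}\,g_0$ with $g_0\in L^2$.
- **(C2)** $\Delta\mu_0=\rho_0h_0$ with $h_0\in H^1$, and $\partial_n\mu_0=0$.
- **(C3)** $\rho_0\mu_0=-\Delta\phi_0+\rho_0\Psi'(\phi_0)$, and $\partial_n\phi_0=0$.

The subsequent blow-up criteria in [BC] also concern compatible data. Global weak solutions, without uniqueness, were constructed in [AF] and, for the Flory–Huggins potential, by Basarić and Giorgini [BG]. Kotschote and Zacher [KZ] obtained strong solutions of a related model with positive density. For the Allen–Cahn analogue, Li, Zheng and Zhou [LZZ] removed the compatibility condition on the velocity but retained one on the phase field.

For the compressible Navier–Stokes equations alone, the compatibility condition was removed in [GLLZ, Hu]. Away from vacuum, critical spaces are treated in [D1] and density jumps in [DFP].

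### 1.2. Hypotheses

Write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $V=H_0^1(\Omega)^3$, and $L^aE=L^a(0,T;E)$. For a function $a(t)\ge0$ put

$$[a]_\tau=\int_0^\tau a\,dt+\Big(\int_0^\tau t\,a^2\,dt\Big)^{1/2}.$$

Thus $[t^{-\beta}]_\tau=C_\beta\tau^{1-\beta}$ for $\beta<1$.

The pressure $p$ is any locally Lipschitz function on $[0,\infty)$. The potential $\Psi:\mathbb R\to[0,\infty]$ is such that $F(s)=\Psi(s)+\frac\kappa2s^2$ is convex and lower semicontinuous for some $\kappa>0$. Put $\mathcal I=\{\Psi<\infty\}$. We assume one of the following:

- **(R)** $\Psi\in C^{1,1}_{\rm loc}(\mathbb R)$ and $|\Psi''(s)|\le C(1+s^4)$.
- **(S)** The interval $\mathcal I$ is bounded.

Case (R) includes the Landau potential. Case (S) includes the Flory–Huggins and double-obstacle potentials, up to additive constants.

Let $\Omega_0\Subset\Omega$ be a smooth open set, possibly empty, and let $\Sigma=\partial\Omega_0$. Fix $6\le r<\infty$ and define the real interpolation space

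$$Z=\big(L^r(\Omega),W^{1,r}(\Omega\setminus\Sigma)\big)_{3/r,1}.$$

It consists of the functions that belong to $B^{3/r}_{r,1}$ on each side of $\Sigma$, so $Z\subset L^\infty$. It contains $W^{1,q}(\Omega)$ for every $q>3$. It also contains all piecewise $C^\alpha$ functions if $r>3/\alpha$.

The data satisfy:

- **(D1)** $0\le\rho_0\in Z$ and $\int\rho_0>0$.
- **(D2)** $u_0\in L^2$ and $\int_0^1K(\sigma)\sigma^{-3/2}\,d\sigma<\infty$, where
$$K(\sigma)=\inf_{w\in V}\big(\|\sqrt{\rho_0}(u_0-w)\|_2+\sigma\|w\|_V\big).$$
- **(D3)** $\phi_0\in H^1$ and $E_0:=\frac12\|\nabla\phi_0\|_2^2+\int_{\{\rho_0>0\}}\rho_0\Psi(\phi_0)<\infty$. The mean $\bar\phi_0=\int\rho_0\phi_0/\int\rho_0$ lies in the interior of $\mathcal I$.

Condition (D2) holds on the critical space $(L^2,H_0^1)_{1/2,1}$, and hence on $H_0^s$ for $s>1/2$. In case (R), condition (D3) says only that $\phi_0\in H^1$.

**Definition.** A *Lipschitz solution* on $[0,T]$ is a weak solution of (1.1), with the stated initial and boundary conditions, such that

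$$0\le\rho\in L^\infty L^\infty,\quad u\in L^2V,\quad [\|\nabla u\|_\infty]_T<\infty,\quad \phi\in L^\infty H^1,\quad\mu\in L^2H^1.$$

Here $\Psi'(\phi)$ means $\xi-\kappa\phi$, where $\sqrt\rho\,\xi\in L^2L^2$ and $\xi\in\partial F(\phi)$ a.e. on $\{\rho>0\}$. Test functions are smooth and vanish near $t=T$. For the momentum equation they also vanish near $\partial\Omega$.

### 1.3. Results

Write $\dot f=f_t+u\cdot\nabla f$ and

$$\omega(T)=T^{1/24}+\int_0^{\sqrt T}K(\sigma)\sigma^{-3/2}\,d\sigma.$$

By (D2), $\omega(T)\to0$ as $T\to0$.

**Theorem 1 (existence).** Assume (D1)–(D3). There is $c_*>0$ such that a Lipschitz solution exists on $[0,T]$ whenever $T\le1$ and $\omega(T)\le c_*$. Apart from the fixed parameters, $c_*$ depends only on $\bar\phi_0$ and on upper bounds for $\|\rho_0\|_Z$, $(\int\rho_0)^{-1}$ and $E_0$. The solution satisfies

$$
\begin{gathered}
\sqrt t\,u\in L^\infty V,\qquad\sqrt{t\rho}\,\dot u\in L^2L^2,\qquad t\dot u\in L^2V,\\
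\sqrt t\,\phi\in L^\infty W^{2,6},\qquad\sqrt t\,\dot\phi\in L^2H^1,\qquad\sqrt t\,\mu\in L^\infty H^1\cap L^2W^{2,6}.
\end{gathered}
$$

In case (S), $\phi$ takes values in $\overline{\mathcal I}$ throughout $\Omega$, including the vacuum.

**Theorem 2 (uniqueness).** Let $0\le\rho_0\in L^\infty$, $\int\rho_0>0$ and $u_0\in L^2$, and assume (D3). On any interval $[0,T]$, two Lipschitz solutions with these data have the same $\rho,u,\phi,\nabla\mu$. They also have the same $\mu$ if $\partial F$ is single-valued, as it is for the Landau and Flory–Huggins potentials.

**Theorem 3 (strong solutions).** In Theorem 1, suppose also that $\rho_0\in W^{1,q}(\Omega)$ with $2\le q<6$, and put $\theta=\frac32-\frac3q$. Assume one of the following.

- **(a)** $q<54/17$ and $\int_0^1K(\sigma)\sigma^{-1-\theta}d\sigma<\infty$. The integral is automatically finite if $q\le3$ or $u_0\in V$.
- **(b)** (R) holds, $u_0\in V$, and (C3) holds weakly for some $\mu_0\in H^1$.

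Then $\rho\in L^\infty W^{1,q}$ and $[\|u\|_{W^{2,q}}]_T<\infty$, and all four equations hold almost everywhere.

In particular, for the system considered in [LYZ], every triple

$$0\le\rho_0\in W^{1,q}\ (q>3,\ \rho_0\not\equiv0),\qquad u_0\in H_0^s\ (s>\tfrac12),\qquad\phi_0\in H^1$$

generates a unique local strong solution, with **none of (C1)–(C3)**. Theorems 1 and 2 also cover a drop in vacuum, $\rho_0=\mathbf 1_{\Omega_0}$, and singular potentials with data that touch the pure phases.

The solutions of [LYZ] are Lipschitz solutions, so they agree with ours where both are defined. Without any compatibility condition we propagate the $W^{1,q}$ norm of the density only for $q<54/17$. Part (b) recovers the full range $q<6$ of [LYZ], still without (C1) and (C2).

### 1.4. Method

In Lagrangian coordinates the degenerate weight $\rho_0$ does not depend on time. A single estimate in $(H^1)'$ then gives both stability and smoothing for the phase equations.

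For $\phi_0\in H^1$, the direct energy estimates for the capillary force miss the bound $\nabla u\in L^1L^\infty$ by a logarithm. In case (S) we gain a power of $t$ from the boundedness of $\phi$. In case (R) we gain it by splitting the force, on the time interval $(0,\tau)$, at distance $\tau^{3/4}$ from $\partial\Omega$.

Several ingredients are borrowed. Time weights go back to Hoff [Ho], and the Lagrangian stability argument follows [D1, DM]. The treatment of critical velocities adapts ideas of Zhang [Zh] and Danchin [D2]. The bound for the mean of $\mu$ is a weighted version of the argument in [KNP]; compare [BG]. No result of [LYZ] is used.

Besides standard Sobolev, trace and interpolation theory, we use the $W^{2,q}$ estimate for the Neumann Laplacian and the following Dirichlet estimates, valid for $1<q<\infty$ ([ADN]; see also [SWZ, §2]):

$$\|L^{-1}f\|_{W^{2,q}}\le C\|f\|_q,\qquad\|L^{-1}\operatorname{div}P\|_{W^{1,q}}\le C\|P\|_q.\tag{1.2}$$

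By interpolation, the constants are uniform for $2\le q\le6$.

## 2. Lagrangian formulation

Put $(f,g)_0=\int\rho_0f\cdot g$, $|f|_0^2=(f,f)_0$ and $\bar f=\int\rho_0f/\int\rho_0$. Comparing $\bar f$ with the ordinary mean gives

$$\|f-\bar f\|_{H^1}\le C\|\nabla f\|_2.\tag{2.1}$$

For $v\in L^2V$ put

$$m(t)=\|\nabla v(t)\|_\infty,\qquad X(t,y)=y+\int_0^tv(s,y)\,ds.$$

Call $v$ *admissible*, with constant $\Lambda$, if $[m]_T\le\Lambda$ and each $X(t,\cdot)$ is a $\Lambda$-bi-Lipschitz bijection of $\Omega$. If $[m]_T\le\frac12$, then $v$ is admissible with $\Lambda=2$. Indeed, after extending $v$ by zero, $X-\mathrm{id}$ is a contraction of $\mathbb R^3$ that vanishes outside $\Omega$.

Constants $c,C$ may depend on $\Lambda$, an upper bound for $T$, and the quantities listed in Theorem 1. In Sections 2 and 3 and in Lemmas 4.1 and 6.1, we need only $\rho_0\in L^\infty$ instead of $\rho_0\in Z$.

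From now on, plain letters denote functions of $(t,y)$, and $\tilde f=f\circ X^{-1}$ is the corresponding Eulerian function. The map $f\mapsto\tilde f$ is an isomorphism of $L^q$, $W^{1,q}$ and $V$, uniformly in $t$. Let $J=\det\nabla X\ge c$, and define

$$
\begin{aligned}
k(f,g)&=\int\nabla\tilde f\cdot\nabla\tilde g\,dx=\int G\nabla f\cdot\nabla g\,dy,\\
\langle Au,w\rangle&=\langle-L\tilde u,\tilde w\rangle=\langle-Lu,w\rangle+\int\mathbb B\nabla u:\nabla w\,dy,\\
\langle f_p,w\rangle&=\int P:\nabla w\,dy,\qquad P=p(\rho_0/J)\operatorname{cof}\nabla X,\\
\langle f_c,w\rangle&=\int\mathbb K(\nabla\tilde\phi):\nabla\tilde w\,dx.
\end{aligned}
$$

The forms $k$ and $A$ are symmetric, with $k(f,f)\simeq\|\nabla f\|_2^2$ and $\langle Aw,w\rangle\simeq\|w\|_V^2$. The coefficients $G$ and $\mathbb B$ are smooth functions of $\nabla X$, equal to $\mathbb I$ and $0$ when $\nabla X=\mathbb I$. The matrix $P$ is a Lipschitz function of $(\rho_0,\nabla X)$ on the relevant compact set. Hence

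$$|G_t|+|\mathbb B_t|+|P_t|\le C|\nabla v|.\tag{2.2}$$

For a given admissible $v$, the *phase problem* is to find $\phi\in L^\infty H^1$, $\mu\in L^2H^1$ and $\xi$ with $\sqrt{\rho_0}\,\xi\in L^2L^2$ such that, for all $\zeta\in H^1$,

$$\frac d{dt}(\phi,\zeta)_0+k(\mu,\zeta)=0,\qquad(\rho_0\phi)(0)=\rho_0\phi_0,\tag{2.3}$$

$$(\mu-\xi+\kappa\phi,\zeta)_0=k(\phi,\zeta),\qquad\xi\in\partial F(\phi)\ \text{ a.e. on }\{\rho_0>0\}.\tag{2.4}$$

Taking $\zeta=1$ gives $\bar\phi(t)=\bar\phi_0$. The *velocity problem* is to find $u\in L^2V$ with

$$(\rho_0u)'+Au=f_p+f_c,\qquad(\rho_0u)(0)=\rho_0u_0.\tag{2.5}$$

At first (2.5) is understood in distributions. We will see that $f_c\in L^2V'$ always holds, so that (2.5) holds in $L^2V'$.

**Lemma 2.1.** The Lipschitz solutions are exactly the quadruples $(\widetilde{\rho_0/J},\tilde u,\tilde\phi,\tilde\mu)$ for which $v$ is admissible, (2.3)–(2.5) hold, and $u=v$.

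*Proof.* The velocity $\tilde u$ of a Lipschitz solution has a bi-Lipschitz flow $X$ preserving $\Omega$, and $v=\tilde u\circ X$ is admissible. Conversely, if $v$ is admissible, then $X$ is the flow of $\tilde v$.

The map $(t,y)\mapsto(t,X(t,y))$ becomes bi-Lipschitz after the change of time $t\mapsto t+\int_0^tm$. The Sobolev chain rule therefore gives

$$\widetilde{f_t}=\partial_t\tilde f+\tilde v\cdot\nabla\tilde f\qquad\text{if }f\in L^\infty W^{1,1},\ f_t\in L^1L^1,\tag{2.6}$$

and likewise in the reverse direction.

By mollification, both weak formulations extend to test functions with $\zeta\in L^\infty W^{1,\infty}$ and $\zeta_t\in L^2L^2$. For the momentum equation we require zero boundary values and cut off near $\partial\Omega$ before mollifying. By (2.6), this class of test functions is invariant under the change of variables.

Changing variables in the continuity equation shows that it is equivalent to $J\,(\tilde\rho\circ X)=\rho_0$. The other three equations then become (2.5), (2.3) and (2.4). ∎

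## 3. The phase problem

**Lemma 3.1.** For $i=1,2$, let $(\phi_i,\mu_i,\xi_i)$ solve the equations in (2.3)–(2.4), with matrices $G_i$ that come from admissible velocities, possibly translated in time. Suppose $\bar\phi_1=\bar\phi_2$. Put $\psi=\phi_1-\phi_2$ and $\delta G=G_1-G_2$. Define $z\in H^1$ with $\int z=0$ by

$$k_1(z,\zeta)=(\psi,\zeta)_0\qquad(\zeta\in H^1),$$

and put $e=k_1(z,z)\simeq\|\rho_0\psi\|_{(H^1)'}^2$. Then $\|\nabla z\|_\infty\le C\|\nabla\psi\|_2$, and

$$e'+c\|\nabla\psi\|_2^2\le C(1+m_1)e+C\|\delta G\nabla\phi_2\|_2^2+2\Big|\int\delta G\nabla\mu_2\cdot\nabla z\Big|.\tag{3.1}$$

*Proof.* The function $z\circ X_1^{-1}$ solves a Neumann problem whose right-hand side has $L^6$ norm at most $C\|\psi\|_6$. The first claim follows from $W^{2,6}\subset W^{1,\infty}$ and (2.1).

Since $\rho_0\psi\in H^1(0,T;(H^1)')$ and (2.2) holds, $z$ is absolutely continuous with values in $H^1$. By (2.3),

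$$
\begin{aligned}
e'&=2\langle(\rho_0\psi)',z\rangle-\int\partial_tG_1\nabla z\cdot\nabla z\\
&\le-2(\mu_1-\mu_2,\psi)_0-2\int\delta G\nabla\mu_2\cdot\nabla z+Cm_1e.
\end{aligned}
$$

By (2.4) and the monotonicity of $\partial F$,

$$(\mu_1-\mu_2,\psi)_0\ge k_1(\psi,\psi)+\int\delta G\nabla\phi_2\cdot\nabla\psi-\kappa|\psi|_0^2.$$

Finally, $|\psi|_0^2=k_1(z,\psi)\le Ce^{1/2}\|\nabla\psi\|_2$. Young's inequality gives (3.1). ∎

Set $\nu=\mu-\xi+\kappa\phi$. Put $b=\frac38$ in case (R) and $b=\frac13$ in case (S).

**Proposition 3.2.** For admissible $v$, the phase problem has a solution. The functions $\phi$ and $\nabla\mu$ are unique, and so is $\mu$ if $\partial F$ is single-valued. In case (S), $\phi\in\overline{\mathcal I}$. Moreover,

$$\|\phi\|_{L^\infty H^1}+\|\mu\|_{L^2H^1}+\|\sqrt t\,\phi_t\|_{L^2H^1}\le C,\tag{3.2}$$

$$\|\mu\|_{H^1}+\|\rho_0\nu\|_6+\|\tilde\phi\|_{W^{2,6}}+|\nu|_0^2\le Ct^{-1/2},\qquad\|\nabla\phi\|_\infty\le Ct^{-b}.\tag{3.3}$$

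*Proof.* Uniqueness of $\phi$ follows from (3.1) with $\delta G=0$. Then (2.3) determines $\nabla\mu$. If $\partial F$ is single-valued, (2.4) with $\zeta=1$ determines $\bar\mu$.

*Step 1: existence in case (R).* Let $H_n$ be the span of the first $n$ Neumann eigenfunctions, and put $\rho_n=\rho_0+1/n$. Solve (2.3)–(2.4) with weight $\rho_n$, with $\phi_n,\mu_n,\zeta\in H_n$ and $\xi_n=F'(\phi_n)$, and with $\phi_n(0)\to\phi_0$ in $H^1$. The mass matrix is invertible, so this is an ODE.

Put $E_n=\frac12k(\phi_n,\phi_n)+\int\rho_n\Psi(\phi_n)$. Testing with $\mu_n$ and $\partial_t\phi_n$ gives

$$E_n'+k(\mu_n,\mu_n)=\tfrac12\int G_t\nabla\phi_n\cdot\nabla\phi_n\le CmE_n,\qquad E_n(0)\to E_0.$$

Also, $\int\rho_n\phi_n$ is conserved and $\int\rho_n\mu_n=\int\rho_n\Psi'(\phi_n)$. Hence the solutions exist on $[0,T]$, and $\phi_n$, $\Psi'(\phi_n)$, $\mu_n$ are bounded in $L^\infty H^1$, $L^\infty L^{6/5}$, $L^2H^1$ respectively.

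The functions $\rho_n\phi_n(t)$ lie in a fixed compact subset of $L^2$, and their coefficients against each eigenfunction are equicontinuous in $t$. Along a subsequence, therefore, $\rho_n\phi_n\to\rho_0\phi$ in $C([0,T];L^2)$ and $\phi_n\to\phi$ a.e. on $\{\rho_0>0\}$. It follows that $\rho_n\Psi'(\phi_n)\rightharpoonup\rho_0\Psi'(\phi)$ in $L^{6/5}L^{6/5}$. The weak limits solve (2.3)–(2.4) and satisfy

$$E(t):=\tfrac12k(\phi,\phi)+\int\rho_0\Psi(\phi)\le E_0e^{C\int_0^tm},\qquad\|\phi\|_{L^\infty H^1}+\|\nabla\mu\|_{L^2L^2}\le C.\tag{3.4}$$

*Step 2: bounds at a fixed time, in case (R).* Fix $d>0$ with $\bar\phi_0\pm d\in\mathcal I$. Convexity and $F\ge0$ give

$$d|\xi|\le\xi(\phi-\bar\phi_0)+\max_\pm F(\bar\phi_0\pm d).$$

Test (2.4) with $\phi-\bar\phi_0$, whose weighted mean is zero. By (2.1) and (3.4), this yields $(\xi,\phi-\bar\phi_0)_0\le C(1+\|\nabla\mu\|_2)$. Since $\bar\mu=\bar\xi-\kappa\bar\phi_0$, we obtain $\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|_2)$.

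Let $\xi_M=F'(\max\{-M,\min\{\phi,M\}\})$, with $M$ so large that $F'(-M)\le0\le F'(M)$. Then $k(\phi,\xi_M^5)\ge0$ and $\xi\xi_M^5\ge\xi_M^6$. Testing (2.4) with $\xi_M^5$ and letting $M\to\infty$ gives

$$\|\rho_0^{1/6}\xi\|_6\le\|\rho_0^{1/6}(\mu+\kappa\phi)\|_6.$$

Equation (2.4) says that

$$-\Delta\tilde\phi=\widetilde{\rho_0\nu/J},\qquad\partial_n\tilde\phi=0.\tag{3.5}$$

Hence $\tilde\phi\in W^{2,6}$, and so $\xi\in H^1$. Testing (2.4) with $\nu$ and using $k(\phi,\xi)\ge0$ gives $|\nu|_0^2\le k(\phi,\mu)+\kappa k(\phi,\phi)$. Altogether,

$$\|\mu\|_{H^1}+\|\rho_0^{1/6}\xi\|_6+\|\rho_0\nu\|_6+\|\tilde\phi\|_{W^{2,6}}+|\nu|_0^2\le C(1+\|\nabla\mu\|_2).\tag{3.6}$$

In particular $\sqrt{\rho_0}\,\xi\in L^2L^2$.

*Step 3: smoothing.* Apply Lemma 3.1 to $\phi_1=\phi(\cdot+h)$ and $\phi_2=\phi$. Put

$$e_h=\frac e{h^2},\qquad\psi_h=\frac\psi h,\qquad G_h=\frac{\delta G}h,\qquad m_h(t)=\frac1h\int_t^{t+h}m.$$

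Then $\|G_h\|_\infty\le Cm_h$, and Jensen's inequality gives $\int_0^{T-h}t\,m_h^2\le\Lambda^2$. After multiplication by $t/h^2$, the last term of (3.1) is at most

$$Ct\,m_h\|\nabla\mu\|_2\,e_h^{1/2}\le\|\nabla\mu\|_2^2+C(tm_h^2)(te_h).$$

Consequently,

$$(te_h)'+ct\|\nabla\psi_h\|_2^2\le C\big(1+m(t+h)+tm_h^2\big)te_h+e_h+\|\nabla\mu\|_2^2+Ct\|G_h\nabla\phi\|_2^2.$$

By (2.3), $\|(\rho_0\phi)'\|_{(H^1)'}\simeq\|\nabla\mu\|_2$. This gives $\int_0^{\tau-h}e_h\le C\int_0^\tau\|\nabla\mu\|_2^2$, and also $\liminf_{h\to0}e_h\ge c\|\nabla\mu\|_2^2$ for a.e. $t$. Apply Gronwall's inequality and let $h\to0$, using (2.1). For $\tau\le T$ we obtain

$$\operatorname*{ess\,sup}_{t<\tau}t\|\nabla\mu\|_2^2+\int_0^\tau t\|\phi_t\|_{H^1}^2\le C\int_0^\tau\|\nabla\mu\|_2^2+C\limsup_{h\to0}\int_0^{\tau-h}t\|G_h\nabla\phi\|_2^2.\tag{3.7}$$

The right-hand side is bounded, by (3.4) and $\|G_h\nabla\phi\|_2\le Cm_h$. With (3.6), this proves (3.2) and the first part of (3.3).

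*Step 4: case (S).* The constants in (3.4), (3.6) and (3.7) depend on the potential only through $\kappa$, $d$, and upper bounds for $E_0$ and $F(\bar\phi_0\pm d)$.

Suppose $\mathcal I\subset[-s_*,s_*]$, and put $F_\varepsilon(s)=\min_\sigma\{F(\sigma)+|s-\sigma|^2/(2\varepsilon)\}$. This function is convex, its derivative is Lipschitz, and

$$\frac{(|s|-s_*)_+^2}{2\varepsilon}\le F_\varepsilon(s)\le F(s).$$

For $\varepsilon\le1/(2\kappa)$, the potential $\Psi_\varepsilon=F_\varepsilon-\frac\kappa2s^2+\kappa s_*^2$ is therefore of type (R), with $0\le\Psi_\varepsilon\le\Psi+\kappa s_*^2$. The corresponding solutions satisfy the preceding estimates uniformly in $\varepsilon$.

Pass to weak limits. As in Step 1, $\rho_0\phi_\varepsilon\to\rho_0\phi$ in $C([0,T];L^2)$. Hence, in $L^2(\rho_0\,dy\,dt)$, we have $\phi_\varepsilon\to\phi$ strongly and $\xi_\varepsilon\rightharpoonup\xi$ weakly. Since $\xi_\varepsilon\in\partial F(\phi_\varepsilon-\varepsilon\xi_\varepsilon)$, maximal monotonicity gives $\xi\in\partial F(\phi)$ a.e. on $\{\rho_0>0\}$. The equations, (3.2) and the first part of (3.3) pass to the limit.

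The function $\zeta=(\phi-\sup\mathcal I)_+$ vanishes on $\{\rho_0>0\}$. Testing (2.4) with it gives $k(\zeta,\zeta)=0$, so $\zeta=0$. The lower bound is proved in the same way. Thus $\phi\in\overline{\mathcal I}$ throughout $\Omega$.

*Step 5: the gradient.* The last bound in (3.3) follows from the Gagliardo–Nirenberg inequalities

$$\|\nabla\tilde\phi\|_\infty\le C\|\nabla\tilde\phi\|_2^{1/4}\|\tilde\phi\|_{W^{2,6}}^{3/4},\qquad\|\nabla\tilde\phi\|_\infty\le C\|\tilde\phi\|_\infty^{1/3}\|\tilde\phi\|_{W^{2,6}}^{2/3},\tag{3.8}$$

used in cases (R) and (S) respectively. ∎

**Corollary 3.3.** Put $g=\nu\,(\nabla\tilde\phi)\circ X$. Then $f_c=\rho_0g\in L^2V'$, and

$$|g|_0\le Ct^{-1/4-b},\qquad\|\rho_0g\|_6\le Ct^{-7/8},\qquad\|tf_c'\|_{L^2(0,\tau;V')}\le C\tau^{1/2-b}.\tag{3.9}$$

In case (R), we also have

$$\|g\|_{H^1}\le Ct^{-7/8}.\tag{3.10}$$

*Proof.* Since $\operatorname{div}\mathbb K(\nabla\tilde\phi)=\Delta\tilde\phi\nabla\tilde\phi$, (3.5) gives $f_c=\rho_0g$. Also $\|f_c\|_{V'}\le C\|\nabla\phi\|_\infty\|\nabla\phi\|_2\le Ct^{-3/8}$. The first two bounds in (3.9) follow from (3.3).

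In the variable $y$, the stress defining $f_c$ is quadratic in $\nabla\phi$, with coefficients that are smooth in $\nabla X$. Hence

$$\|f_c'\|_{V'}\le C\|\nabla\phi\|_\infty\big(\|\nabla\phi_t\|_2+\||\nabla v||\nabla\phi|\|_2\big).\tag{3.11}$$

This is at most $Ct^{-b}(\|\nabla\phi_t\|_2+m)$. The third bound follows from (3.2) and $[m]_T\le\Lambda$.

In case (R), $\|\phi\|_\infty\le C\|\tilde\phi\|_6^{3/4}\|\tilde\phi\|_{W^{2,6}}^{1/4}\le Ct^{-1/8}$. Therefore

$$\|\nu\|_{H^1}\le\|\mu\|_{H^1}+C(1+\|\phi\|_\infty^4)\le Ct^{-1/2}.$$

By (3.5) and (3.3), $\|\tilde\phi\|_{H^2}\le Ct^{-1/4}$. Interpolation with the $W^{2,6}$ bound gives $\|\nabla^2\tilde\phi\|_3\le Ct^{-3/8}$. Finally,

$$\|g\|_{H^1}\le C\|\nu\|_{H^1}\big(\|\nabla\tilde\phi\|_\infty+\|\nabla^2\tilde\phi\|_3\big)\le Ct^{-7/8}.\qquad∎$$

## 4. Two linear estimates

If $w\in L^2V$, $(\rho_0w)'\in L^2V'$ and $(\rho_0w)(0)=0$, then

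$$|w(t)|_0^2=2\int_0^t\langle(\rho_0w)',w\rangle\quad\text{for a.e. }t.\tag{4.1}$$

To see this, extend $w$ by zero to negative times and mollify in time.

We say that $w$ has *size* $(N_0,N_1)$ on $(0,\tau)$ if

$$\operatorname*{ess\,sup}_{t<\tau}t\|w\|_V^2+\int_0^\tau t|w_t|_0^2\le CN_0^2,\qquad\int_0^\tau t^2\|w_t\|_V^2\le CN_1^2.\tag{4.2}$$

In the first inequality, $|w_t|_0$ means $\|\partial_t(\sqrt{\rho_0}\,w)\|_2$.

**Lemma 4.1.** Let $v$ be admissible. Suppose that $w_0\in L^2$, $[|g|_0]_\tau<\infty$, and $\sup_{t<\tau}\|f\|_{V'}+[\|f'\|_{V'}]_\tau\le B$. Then the problem

$$(\rho_0w)'+Aw=f+\rho_0g,\qquad(\rho_0w)(0)=\rho_0w_0$$

has a unique solution $w=\mathcal W(w_0,f,g)$ in $L^2(0,\tau;V)$. It satisfies the first inequality in (4.2) with

$$N_0=|w_0|_0+\sqrt\tau B+[|g|_0]_\tau.$$

It satisfies the second with $N_1=N_0+\|t(\rho_0g)'\|_{L^2(0,\tau;V')}$, whenever this is finite.

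*Proof.* Uniqueness follows from (4.1). For existence, use a Galerkin scheme in $V$ whose initial values converge to $w_0$ in $L^2$. On the left-hand side replace $\rho_0$ by $\rho_0+1/n$, and write $|\cdot|_n$ for the corresponding weighted norm. We estimate the approximations, with $|w(0)|_n$ in place of $|w_0|_0$. The lemma then follows by weak compactness.

Testing with $w$ gives

$$\sup_{t<\tau}|w|_n^2+\int_0^\tau\|w\|_V^2\le CN_0^2.$$

Choose $C_0$ so that $H=\frac12\langle Aw,w\rangle-\langle f,w\rangle+C_0B^2$ is comparable to $\|w\|_V^2+B^2$. Testing with $w_t$ and using (2.2) gives

$$H'+\tfrac12|w_t|_n^2\le C\big(m+B^{-1}\|f'\|_{V'}\big)H+\tfrac12|g|_0^2.$$

The term containing $f'$ is absent if $B=0$. Multiply by $t$, and note that $\int_0^\tau H\le CN_0^2$. Gronwall's inequality gives the first bound in (4.2), with $|\cdot|_n$ in place of $|\cdot|_0$.

Finally, differentiate the equation in time and test with $w_t$:

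$$\frac d{dt}|w_t|_n^2+c\|w_t\|_V^2\le C\big(m^2\|w\|_V^2+\|f'\|_{V'}^2+\|(\rho_0g)'\|_{V'}^2\big).$$

Multiply by $t^2$ and integrate. The boundary term at zero vanishes along a sequence, because $\int t|w_t|_n^2<\infty$. Moreover,

$$\int_0^\tau t^2m^2\|w\|_V^2\le\Lambda^2\sup_{t<\tau}t\|w\|_V^2,\qquad\int_0^\tau t^2\|f'\|_{V'}^2\le\tau B^2.$$

This proves the second bound. ∎

We need two properties of $Z$. First, its norm is lower semicontinuous under $L^2$ convergence, by Fatou's lemma in the definition of the interpolation norm. Second, if $\Theta$ is Lipschitz on $\mathbb R^N$ and $\Theta(0)=0$, then

$$\|\Theta(h)\|_Z\le C\operatorname{Lip}(\Theta)\|h\|_Z.\tag{4.3}$$

Indeed, a decomposition $h=h_0+h_1$ yields $\Theta(h)=(\Theta(h)-\Theta(h_1))+\Theta(h_1)$, with the corresponding bounds in $L^r$ and $W^{1,r}(\Omega\setminus\Sigma)$.

For $f\in L^6$ define the seminorm

$$\|f\|_Y=\inf\Big\{\sum_i\|f_i\|_2^{1/2}\|f_i\|_6^{1/2}:\ f=\sum_if_i\ \text{(finite sum)}\Big\}.$$

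**Lemma 4.2.** There is $\delta_1>0$ with the following property. Suppose that $\|\mathbb B\|_Z\le\delta_1$, $P\in Z$, $f\in L^6$, and that $w\in V$ solves

$$-Lw-\operatorname{div}(\mathbb B\nabla w)=f-\operatorname{div}P.$$

Then

$$\|\nabla w\|_Z\le C(\|P\|_Z+\|f\|_Y).\tag{4.4}$$

If also $\mathbb B,P\in W^{1,q}(\Omega)$ with $2\le q\le6$, then, uniformly in $q$,

$$\|w\|_{W^{2,q}}\le C\big(\|f\|_q+\|P\|_{W^{1,q}}+(\|P\|_Z+\|f\|_Y)\|\nabla\mathbb B\|_q\big).\tag{4.5}$$

*Proof.* Suppose first that $\mathbb B=0$. We treat $f$ and $P$ separately.

Extend $h\in W^{1,6}(\Omega)$ to $\mathbb R^3$. By Bernstein's inequality, its Littlewood–Paley pieces satisfy

$$2^{3j/r}\|\Delta_jh\|_r\le C\min\{2^{j/2}\|h\|_{H^1},\,2^{-j/2}\|h\|_{W^{1,6}}\}.$$

Summing over $j$ gives $\|h\|_Z\le C\|h\|_{H^1}^{1/2}\|h\|_{W^{1,6}}^{1/2}$. By (1.2) and linearity, $\|\nabla L^{-1}f\|_Z\le C\|f\|_Y$.

The operator $\nabla L^{-1}\operatorname{div}$ is bounded on $L^r$ by (1.2). We claim that it is also bounded on $W^{1,r}(\Omega\setminus\Sigma)$. Let $n$ be the outer normal of $\Omega_0$. By the trace theorem, there is $w_*\in W^{2,r}(\Omega_0)$, of norm at most $C\|P\|_{W^{1,r}(\Omega\setminus\Sigma)}$, with

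$$w_*=0,\qquad\big(\lambda\mathbb I+(\lambda+\eta)n\otimes n\big)\partial_nw_*=(P^{\rm in}-P^{\rm out})n\quad\text{on }\Sigma.$$

Extend $w_*$ by zero, and let $w=L^{-1}\operatorname{div}P$. The surface terms in $L(w-w_*)$ cancel, so $L(w-w_*)\in L^r$. The claim follows from (1.2). By interpolation the operator is bounded on $Z$, which proves (4.4) for $\mathbb B=0$.

In general, put $w^0=0$ and $-Lw^{j+1}=f-\operatorname{div}(P-\mathbb B\nabla w^j)$. For small $\delta_1$, these iterates converge to $w$ in $V$. The space $Z$ is an algebra, by (4.3) and $Z\subset L^\infty$. Hence, for small $\delta_1$,

$$
\begin{aligned}
\|\nabla w^{j+1}\|_Z&\le C(\|P\|_Z+\|f\|_Y)+\tfrac12\|\nabla w^j\|_Z,\\
\|w^{j+1}\|_{W^{2,q}}&\le C\big(\|f\|_q+\|P\|_{W^{1,q}}+\|\nabla\mathbb B\|_q\|\nabla w^j\|_\infty\big)+\tfrac12\|w^j\|_{W^{2,q}}.
\end{aligned}
$$

Both estimates follow by lower semicontinuity. ∎

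## 5. The Lipschitz bound for the velocity

For admissible $v$, Corollary 3.3 and Lemma 4.1 give a unique solution of (2.5), namely

$$u=\mathcal Sv:=\mathcal W(u_0,f_p,g).$$

For $T\le1$ let

$$\mathcal B_T=\{v\in L^2(0,T;V):[\|\nabla v\|_Z]_T\le\delta\}.$$

This set is closed in $L^2V$, by Fatou's lemma. For $v\in\mathcal B_T$ we have $\|\nabla X-\mathbb I\|_Z\le\delta$. Using (4.3), fix $\delta$ so small that every such $v$ is admissible with $\Lambda=2$ and satisfies $\|\mathbb B\|_Z\le\delta_1$. We also have $\|P\|_Z\le C$.

**Lemma 5.1.** Let $v\in\mathcal B_T$, $u=\mathcal Sv$ and $0<\tau\le T$. Put $K_\tau=K(\sqrt\tau)+\sqrt\tau$. On $(0,\tau)$, the function $u$ is the sum of a time-independent element of $V$ and at most three functions, each having one of the sizes

$$(K_\tau,K_\tau),\qquad(\tau^{5/12},\tau^{1/6}),\qquad(\tau^{1/2},\tau^{1/8}),\qquad(\tau^{3/8},\tau^{1/4}).\tag{5.1}$$

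*Proof.* Choose $u^\sharp\in V$ with $|u_0-u^\sharp|_0+\sqrt\tau\|u^\sharp\|_V\le K_\tau$. By linearity,

$$u=u^\sharp+\mathcal W(u_0-u^\sharp,\ f_p-Au^\sharp,\ 0)+\mathcal W(0,0,g).\tag{5.2}$$

For the middle term, (2.2) allows us to take $B=C(1+\|u^\sharp\|_V)$. This term therefore has size $(K_\tau,K_\tau)$.

By (3.9), the last term has size $(\tau^{3/4-b},\tau^{1/2-b})$. In case (S) this is $(\tau^{5/12},\tau^{1/6})$, and the proof is complete.

In case (R) we split the last term. Put

$$\ell=\tau^{3/4},\qquad\Omega_\ell=\{y\in\Omega:\operatorname{dist}(y,\partial\Omega)<\ell\},\qquad\chi=\big(1-\operatorname{dist}(y,\partial\Omega)/\ell\big)_+.$$

The trace inequality on surfaces parallel to $\partial\Omega$ gives $\|h\|_{L^2(\Omega_\ell)}\le C\ell^{1/2}\|h\|_{H^1}$ for $h\in H^1$. Hardy's inequality gives $\|w\|_{L^2(\Omega_\ell)}\le C\ell\|w\|_V$ for $w\in V$. Consequently,

$$\|\chi h\|_2\le C\ell^{1/2}\|h\|_{H^1},\qquad\|(1-\chi)h\|_V\le C\ell^{-1/2}\|h\|_{H^1},\qquad\|\chi w\|_V\le C\|w\|_V.\tag{5.3}$$

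*The boundary part.* By (5.3) and (3.10),

$$[|\chi g|_0]_\tau\le C\tau^{3/8}\tau^{1/8}=C\tau^{1/2}.$$

Since $\langle\rho_0\chi g,w\rangle=\langle f_c,\chi w\rangle$, (5.3) and (3.9) also give $\|t(\rho_0\chi g)'\|_{L^2(0,\tau;V')}\le C\tau^{1/8}$. Thus $\mathcal W(0,0,\chi g)$ has size $(\tau^{1/2},\tau^{1/8})$.

*The interior part.* Let $w=\mathcal W(0,0,(1-\chi)g)$. By (3.9), it satisfies the first bound in (4.2) with $N_0=\tau^{3/8}$.

To obtain the second bound, put $U(t)=\int_0^t(1-\chi)g\,ds$. By (5.3) and (3.10),

$$\sup_{t<\tau}\|U\|_V+[\|U_t\|_V]_\tau\le C\tau^{-3/8}\tau^{1/8}=C\tau^{-1/4}.$$

Now $w-U=\mathcal W(0,-AU,0)$. By (2.2), Lemma 4.1 applies to this function with $B=C\tau^{-1/4}$, and gives

$$\|t(w-U)_t\|_{L^2(0,\tau;V)}\le C\tau^{1/4}.$$

Also $\|tU_t\|_{L^2(0,\tau;V)}\le\sqrt\tau\,[\|U_t\|_V]_\tau\le C\tau^{1/4}$. Hence $w$ has size $(\tau^{3/8},\tau^{1/4})$. ∎

**Proposition 5.2.** Let $v\in\mathcal B_T$ and $u=\mathcal Sv$, and put $\Gamma=1+\|\rho_0g\|_6+\|\rho_0u_t\|_Y$. Then

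$$\|\nabla u\|_Z\le C\Gamma,\qquad[\Gamma]_T\le C\omega(T).\tag{5.4}$$

Under hypothesis (a) of Theorem 3, $[\|\rho_0u_t\|_q]_T$ is also bounded uniformly for $v\in\mathcal B_T$.

*Proof.* For a.e. $t$ we have $Au=f_p+\rho_0(g-u_t)$. The first inequality is therefore (4.4).

If $w$ has size $(N_0,N_1)$ on $(0,\tau)$ and $0\le\theta<1$, then the Sobolev and Hölder inequalities give

$$\Big(\int_{\tau/2}^\tau t\,\|\rho_0w_t\|_2^{2(1-\theta)}\|\rho_0w_t\|_6^{2\theta}\,dt\Big)^{1/2}\le C\tau^{-\theta/2}N_0^{1-\theta}N_1^\theta.\tag{5.5}$$

For the four sizes in (5.1), the right-hand side is a constant times, respectively,

$$\tau^{-\theta/2}K_\tau,\qquad\tau^{\frac5{12}-\frac{3\theta}4},\qquad\tau^{\frac12-\frac{7\theta}8},\qquad\tau^{\frac38-\frac{5\theta}8}.$$

The last three exponents are positive for $\theta<5/9$. At $\theta=1/2$ they equal $\frac1{24}$, $\frac1{16}$ and $\frac1{16}$.

Let $\tau_j=2^{-j}T$. By the Cauchy–Schwarz inequality,

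$$[a]_T\le C\sum_{j\ge0}\Big(\int_{\tau_j/2}^{\tau_j}t\,a^2\,dt\Big)^{1/2}.\tag{5.6}$$

Since $K(\sigma)/\sigma$ is nonincreasing,

$$\sum_{j\ge0}\tau_j^{-\theta/2}K(\sqrt{\tau_j})\le C\int_0^{\sqrt T}K(\sigma)\sigma^{-1-\theta}\,d\sigma.$$

Apply Lemma 5.1 separately for each $\tau_j$. Taking $\theta=1/2$ and summing gives $[\|\rho_0u_t\|_Y]_T\le C\omega(T)$. Together with (3.9), this proves (5.4).

For the last assertion take $\theta=\frac32-\frac3q$. Then $\|f\|_q\le\|f\|_2^{1-\theta}\|f\|_6^\theta$, and $\theta<5/9$ is equivalent to $q<54/17$. The same summation applies. ∎

## 6. Proofs of Theorems 1 and 2

**Lemma 6.1.** Let $v_1,v_2$ be admissible, let $u_i=\mathcal Sv_i$, and suppose $[\|\nabla u_2\|_\infty]_T<\infty$. Put $D_v(t)=\int_0^t\|v_1-v_2\|_V^2$, and define $D_u$ similarly. Then

$$D_u(t)\le C\int_0^t\big(s\|\nabla u_2(s)\|_\infty^2+s^{-3/4}\big)D_v(s)\,ds.\tag{6.1}$$

*Proof.* We have $\|\nabla X_1-\nabla X_2\|_2^2\le tD_v(t)$. The differences of $G$, $\mathbb B$ and $P$ obey the same bound, up to a constant.

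Apply Lemma 3.1 to the two phase solutions. Since $\|\nabla z\|_\infty\le C\|\nabla\psi\|_2$, the last term in (3.1) is at most $C\|\delta G\|_2\|\nabla\mu_2\|_2\|\nabla\psi\|_2$. By (3.3), $\|\nabla\phi_2\|_\infty^2+\|\nabla\mu_2\|_2^2\le C/t$. Therefore

$$e'+c\|\nabla\psi\|_2^2\le C(1+m_1)e+CD_v(t),\qquad e(0)=0.$$

Gronwall's inequality gives $\Phi(t):=\int_0^t\|\nabla\psi\|_2^2\le C\int_0^tD_v\le CtD_v(t)$. Integrating by parts,

$$\int_0^ts^{-3/4}\|\nabla\psi\|_2^2\,ds=t^{-3/4}\Phi(t)+\frac34\int_0^ts^{-7/4}\Phi\,ds\le C\int_0^ts^{-3/4}D_v\,ds.\tag{6.2}$$

The difference $w=u_1-u_2$ satisfies $(\rho_0w)(0)=0$ and

$$(\rho_0w)'+A_1w=\mathcal F:=(A_2-A_1)u_2+(f_{p,1}-f_{p,2})+(f_{c,1}-f_{c,2}).$$

Since $\|\nabla\phi_i\|_\infty\le Ct^{-3/8}$,

$$\|\mathcal F\|_{V'}^2\le C\big(\|\nabla u_2\|_\infty^2+1+t^{-3/2}\big)\,tD_v(t)+Ct^{-3/4}\|\nabla\psi\|_2^2.$$

By (4.1), $D_u(t)\le C\int_0^t\|\mathcal F\|_{V'}^2$. Combining this with (6.2) proves (6.1). ∎

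**Proof of Theorem 1.** For $v\in\mathcal B_T$, (5.4) gives $[\|\nabla\mathcal Sv\|_Z]_T\le C\omega(T)$. Lemma 6.1 then gives

$$\|\mathcal Sv_1-\mathcal Sv_2\|_{L^2V}^2\le C\big(\omega(T)^2+T^{1/4}\big)\|v_1-v_2\|_{L^2V}^2.$$

If $c_*$ is small, $\mathcal S$ is thus a contraction of the complete metric space $\mathcal B_T$ into itself. By Lemma 2.1, its fixed point yields a Lipschitz solution.

Lemma 5.1 with $\tau=T$ and Proposition 3.2 give the weighted bounds in Lagrangian variables. By (2.6), applied away from $t=0$, the Lagrangian time derivatives are the material derivatives. Finally, (2.3) says that $\Delta\tilde\mu=\widetilde{\rho_0\phi_t/J}$ with $\partial_n\tilde\mu=0$. Hence $\sqrt t\,\tilde\mu\in L^2W^{2,6}$, by (3.2). ∎

**Proof of Theorem 2.** By Lemma 2.1 and the uniqueness in Proposition 3.2, two Lipschitz solutions give two admissible fixed points of $\mathcal S$. Thus $D_u=D_v$ in (6.1). The coefficient in (6.1) is integrable on $(0,T)$, so Gronwall's inequality gives $D_u=0$.

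The Lagrangian velocities therefore agree, and so do the flows and the densities. Proposition 3.2 gives the remaining assertions. ∎

## 7. Proof of Theorem 3

In this section $C'$ may also depend on $q$ and on the additional hypotheses. Let $v^0=0$ and $v^{n+1}=\mathcal Sv^n$. These iterates converge in $L^2V$ to the fixed point. We first prove

$$\sup_n\,[\|\rho_0\partial_tv^n\|_q]_T\le C'.\tag{7.1}$$

Under (a), this is part of Proposition 5.2.

**Proof of (7.1) under (b).** Apply Lemma 4.1 to $\mathcal Sv-u_0=\mathcal W(0,f_p-Au_0,g)$. For every $\tau\le T$ we have $N_0\le C'\tau^{3/8}$. Hence every iterate $v=v^n$ satisfies

$$\|v(t)\|_V\le C't^{-1/8},\qquad\|G_t\|_2+\|G_h\|_2\le C't^{-1/8},\qquad\|G-\mathbb I\|_2\le C't^{7/8}.\tag{7.2}$$

Consider the phase solution for such a $v$. Since $\phi\in H^1_{\rm loc}((0,T];H^1)$, we may test (2.3) with $\mu$ and (2.4) with $\phi_t$. Using (7.2) and $\|\nabla\phi\|_\infty\le Ct^{-3/8}$, we find

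$$E'+k(\mu,\mu)=\tfrac12\int G_t\nabla\phi\cdot\nabla\phi\le C't^{-1/2}.$$

By (3.4), $\limsup_{t\to0}E(t)\le E_0$.

Put $\psi=\phi(\tau)-\phi_0$. It is bounded in $H^1$, and (2.3) gives $\|\rho_0\psi\|_{(H^1)'}\le C\tau^{1/2}$. By (7.2), the convexity of $F$, and (C3),

$$
\begin{aligned}
E(\tau)&\ge\tfrac12\|\nabla\phi(\tau)\|_2^2+\int\rho_0\Psi(\phi(\tau))-C'\tau^{1/2}\\
&\ge E_0+\big(\mu_0-\tfrac\kappa2\psi,\psi\big)_0-C'\tau^{1/2}\ \ge\ E_0-C'\tau^{1/2}.
\end{aligned}
$$

It follows that $\int_0^\tau\|\nabla\mu\|_2^2\le C'\tau^{1/2}$. By (7.2), the last term in (3.7) is at most $C'\tau$. Thus (3.7) yields

$$\|\nabla\mu\|_2\le C't^{-1/4},\qquad\int_0^\tau t\|\phi_t\|_{H^1}^2\le C'\tau^{1/2}.$$

Now (3.6) and (3.8) give $|\nu|_0\le C't^{-1/8}$ and $\|\nabla\phi\|_\infty\le C't^{-3/16}$. With (3.11) and (7.2), we obtain

$$[|g|_0]_\tau\le C'\tau^{11/16},\qquad\|tf_c'\|_{L^2(0,\tau;V')}\le C'\tau^{9/16}.$$

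Also $K_\tau\le C'\tau^{1/2}$, because $u_0\in V$. Both time-dependent terms in (5.2) therefore have size $(C'\tau^{1/2},C'\tau^{1/2})$. The right-hand side of (5.5) is then at most $C'\tau^{(1-\theta)/2}$. Since $q<6$ means $\theta<1$, summation by (5.6) proves (7.1).

**Conclusion.** Put $y_n=[\|v^n\|_{W^{2,q}}]_T$, so that $y_0=0$. The coefficients generated by $v^n$ satisfy

$$\|\nabla^2X\|_q+\|\nabla\mathbb B\|_q\le Cy_n,\qquad\|P\|_{W^{1,q}}\le C'+Cy_n.$$

Apply (4.5) to the equation $Av^{n+1}=f_p+\rho_0(g-\partial_tv^{n+1})$. By (3.9), (5.4) and (7.1),

$$y_{n+1}\le C'+C[\Gamma]_T\,y_n\le C'+C\omega(T)\,y_n.$$

Here $C$ is independent of $q$ and of the additional hypotheses. We may therefore take $c_*$ in Theorem 1 so small that $Cc_*\le\frac12$. Then $y_n\le2C'$ for all $n$, and Fatou's lemma gives $[\|u\|_{W^{2,q}}]_T<\infty$ for the fixed point.

It follows that $\nabla X$ and $\rho_0/J$ belong to $L^\infty(W^{1,q}\cap L^\infty)$. Since

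$$\tilde\rho\circ X=\rho_0/J,\qquad(\nabla\tilde u)\circ X=\nabla u\,(\nabla X)^{-1},$$

and $[\|\nabla u\|_\infty]_T<\infty$, we obtain $\tilde\rho\in L^\infty W^{1,q}$ and $[\|\tilde u\|_{W^{2,q}}]_T<\infty$. By (2.6) and Theorem 1, every term in (1.1) is now a locally integrable function for $t>0$. The equations therefore hold almost everywhere. ∎
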